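\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{propn}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\VN}{VN}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\wot}{\mathbin{\overline{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\Kil}{\mathsf{K}}
\newcommand{\TX}{\mathsf{X}}
\newcommand{\TY}{\mathsf{Y}}
\newcommand{\TW}{\mathsf{W}}
\newcommand{\TE}{\mathsf{E}}
\newcommand{\alg}{\mathsf{A}}

\begin{document}

\title[Poisson boundaries and the bicommutant theorem]{Generalized Poisson
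boundaries and crossed products via the bicommutant theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Salmi and Skalski proved that, for a contractive measure on a locally compact
group, the W*-ternary ring of harmonic operators is the crossed product of the
W*-ternary ring of harmonic functions. We give a short proof of this theorem
based on Fubini's theorem and the bicommutant theorem. It requires neither the
fixed point description of crossed products nor the extension of actions to
linking algebras.
\end{abstract}

\maketitle

A measure $\mu$ on a locally compact group $G$ acts on $L^\infty(G)$ by a
convolution operator $R_\mu$, which extends naturally to a map $\Theta_\mu$ on
$B(L^2(G))$. When $\mu$ is a probability measure, the fixed points of each map
form a von Neumann algebra under the Choi--Effros product, and the second
algebra is the crossed product of the first by $G$. This was shown by Izumi
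\cite{Izumi} for countable groups, by Jaworski and Neufang \cite{JN} for second
countable groups, and by Kalantar, Neufang and Ruan \cite{KNR} for all locally
compact quantum groups. If $\mu$ is only a complex measure with $\|\mu\|\le1$,
the two fixed point spaces are W*-ternary rings of operators (W*-TROs), denoted
$\TX_\mu$ and $\TY_\mu$. The main theorem of Salmi and Skalski \cite{SaS}
(Theorem 4.7 in the arXiv version) states that a canonical map $\gamma$ yields
an isomorphism
\[ \TY_\mu\cong G\ltimes_\alpha\TX_\mu \]
for every locally compact group $G$ and every such $\mu$.

The difficulty is to show that $\gamma$ takes values in the crossed product. In
\cite{SaS} the action on $\TX_\mu$ is extended to the linking von Neumann
algebra, the extension is shown to be continuous and is put in integrated form,
and crossed products and fixed point spaces are identified with corners. The
inclusion is then obtained from the Digernes--Takesaki theorem
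\cite[Corollary 19.13]{Str}, which describes a von Neumann crossed product as a
fixed point algebra. The proof in \cite{KNR} likewise rests on a quantum version
of that theorem. Later approaches through dual operator spaces
\cite{CN,And,CDK} dispense with the multiplicative structure, but give the fixed
point description only under the assumption that the group has the approximation
property.

Here we prove the theorem directly and in full generality. After convolution on
both sides, $\gamma(T)$ has a continuous integral kernel. The diagonals of this
kernel are orbits of harmonic functions $x_g$, so Fubini's theorem expands the
operator as $\int(\lambda_g\ot I)\pi(x_g)\,dg$. The expansion holds against any
pair of vectors \emph{one} of which is a test function. This is enough to move
an intertwiner across the operator, and the bicommutant theorem finishes the
proof. We use no result of \cite{SaS} and no theorem on crossed products. From
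the theory of TROs we quote only the existence and uniqueness of the ternary
product, which are needed already to state the theorem.

The ingredients have a history. Lemma \ref{bicomm} is a form of an observation
of Katavolos and Todorov \cite{KT}. Fourier coefficients of operators convolved
on both sides appear in the work of Landstad \cite{Lan}, and Crann and Neufang
\cite[Sections 3 and 4]{CN} express them as slices. Testing on one regular
vector at a time is in the spirit of the classical proofs of commutation
theorems for groups and crossed products; see \cite{VD} for an elementary
treatment of the latter. The easy inclusion, Lemma \ref{easy}, is obtained as in
\cite{KNR} and \cite{SaS}. Our contribution is to combine these ideas into an
argument that applies to $\gamma(T)$ itself.

Section 1 contains the facts on TROs, Section 2 a lemma on integral kernels, and
Section 3 the statement and proof of the theorem.

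Throughout, $G$ is an arbitrary locally compact group with a left Haar measure
and modular function $\delta$, so that $\int F(s)\,ds=\delta(t)\int F(st)\,ds$.
The regular representations on $L^2(G)$ are $(\lambda_g\xi)(t)=\xi(g^{-1}t)$ and
$(\rho_g\xi)(t)=\delta(g)^{1/2}\xi(tg)$, and $\VN(G)=\lambda(G)''$. Inner
products are conjugate linear in the first variable, and
$\omega_{\eta,\xi}=\la\eta,\cdot\,\xi\ra$. We identify $L^2(G)\ot\Hil$ with
$L^2(G;\Hil)$ and write $\odot$ for the algebraic tensor product. The integrands
to which we apply Fubini's theorem vanish outside $\sigma$-compact sets, so no
countability assumption is needed.

\section{W*-ternary rings of operators and intertwiners}

A \emph{TRO} is a norm closed subspace of some $B(\Hil;\Kil)$ that contains
$xy^*z$ whenever it contains $x$, $y$ and $z$. It is a \emph{W*-TRO} if it is
weak$^*$-closed. We recall two standard facts.

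\begin{enumerate}
\item[(A)] The range of a completely contractive projection on a C*-algebra is
completely isometric to a TRO (\cite{You}, \cite[Theorem 4.4.9]{BLM}). A TRO
that is a dual Banach space is completely isometric and weak$^*$-homeomorphic to
a W*-TRO (\cite{Zet}, \cite[Section 2]{EOR}).
\item[(B)] A surjective complete isometry between TROs preserves the ternary
product (\cite[Proposition 2.1]{Ham}, \cite[Corollary 4.4.6]{BLM}).
\end{enumerate}

If $\Phi$ is a normal complete contraction on a von Neumann algebra, then its
fixed point space $\Fix\Phi$ is weak$^*$-closed, and any point-weak$^*$ cluster
point of the Ces\`aro means of $\Phi$ is a completely contractive projection
onto it. Thus $\Fix\Phi$ has a W*-TRO structure by (A), and only one by (B).
This is the structure considered in \cite{SaS}.

We also use the usual amplification of maps. For a weak$^*$-closed space of
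operators $\TE$, the space $B(L^2(G))\wot\TE$ consists of the operators $S$
whose slices $(\omega\ot\id)(S)$, $\omega\in B(L^2(G))_*$, all lie in $\TE$. A
normal complete isometry $\iota$ on $\TE$, applied to matrix entries, gives a
normal complete isometry $\id\ot\iota$ which commutes with taking slices.
Finally, by the Krein--Smulian theorem, a normal isometry has weak$^*$-closed
range and is a weak$^*$ homeomorphism onto it.

\begin{lem}\label{bicomm}
Let $\TW\subset B(\Hil;\Kil)$ be a linear subspace with $\TW\TW^*\TW\subset\TW$,
and let $S\in B(\Hil;\Kil)$. Suppose that $aS=Sb$ whenever $a\in B(\Kil)$ and
$b\in B(\Hil)$ satisfy $aw=wb$ for all $w\in\TW$. Then $S$ lies in the weak$^*$
closure of $\TW$.
\end{lem}

\begin{proof}
The space
\[ \alg=\begin{pmatrix}\bc I+\Lin\TW\TW^*&\TW\\
\TW^*&\bc I+\Lin\TW^*\TW\end{pmatrix}\subset B(\Kil\oplus\Hil) \]
is a unital $^*$-algebra containing the two coordinate projections. Every
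element of $\alg'$ is therefore of the form $a\oplus b$, with $aw=wb$ for all
$w\in\TW$. Hence
$\left(\begin{smallmatrix}0&S\\0&0\end{smallmatrix}\right)$ belongs to $\alg''$,
which is the weak$^*$ closure of $\alg$. Now take the upper right corner.
\end{proof}

\section{Integral kernels of regularised operators}

For $\varphi\in C_c(G)$ let $\lambda(\varphi)=\int\varphi(g)\lambda_g\,dg$, and
put
\[ \varphi_t=\delta(t)^{-1/2}\rho_t^*\varphi,\qquad\text{that is,}\qquad
\varphi_t(r)=\delta(t)^{-1}\varphi(rt^{-1}),\qquad r,t\in G. \]
The map $t\mapsto\varphi_t\in L^2(G)$ is norm continuous, and
\begin{equation}\label{translate}
\rho_r^*\varphi_t=\delta(r)^{1/2}\varphi_{tr},\qquad r,t\in G.
\end{equation}
In this notation the formulas for convolution and its adjoint read
\begin{equation}\label{conv}
\lambda(\varphi)\xi=\int_G\xi(t)\varphi_t\,dt,\qquad
(\lambda(\varphi)^*\eta)(s)=\la\varphi_s,\eta\ra,\qquad
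\xi\in C_c(G),\ \eta\in L^2(G).
\end{equation}

\begin{lem}\label{kernel}
Let $S:L^2(G;\Hil)\to L^2(G;\Kil)$ be a bounded operator, let
$\varphi\in C_c(G)$, and put
\[ S_\varphi=(\lambda(\varphi)^*\ot I)S(\lambda(\varphi)\ot I),\qquad
k(s,t)=(\omega_{\varphi_s,\varphi_t}\ot\id)(S)\in B(\Hil;\Kil). \]
Then $k$ is norm continuous. If $\zeta\in L^2(G;\Hil)$, $\eta\in L^2(G;\Kil)$
and either $\zeta\in C_c(G)\odot\Hil$ or $\eta\in C_c(G)\odot\Kil$, then
\[ \la\eta,S_\varphi\zeta\ra=\iint\la\eta(s),k(s,t)\zeta(t)\ra\,ds\,dt, \]
and the integral converges absolutely.
\end{lem}

\begin{proof}
Continuity of $k$ follows from that of $t\mapsto\varphi_t$. Replacing $S$ by
$S^*$ replaces $k(s,t)$ by $k(t,s)^*$ and interchanges the two cases, so we may
assume that $\zeta=\xi\ot h$ with $\xi\in C_c(G)$ and $h\in\Hil$. The vector
\[ v_t=(\lambda(\varphi)^*\ot I)S(\varphi_t\ot h)\in L^2(G;\Kil) \]
depends continuously on $t$. By the first formula in \eqref{conv},
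$S_\varphi\zeta=\int\xi(t)v_t\,dt$. By the second, $v_t$ is the function
$s\mapsto k(s,t)h$. This gives the required identity, and by the
Cauchy--Schwarz inequality the integral of the absolute value is at most
$\|\eta\|\int|\xi(t)|\,\|v_t\|\,dt<\infty$.
\end{proof}

\section{Generalized Poisson boundaries as crossed products}

Fix $\mu\in M(G)$ with $\|\mu\|\le1$. The weak$^*$ integral
\[ \Theta_\mu(T)=\int_G\rho_sT\rho_s^*\,d\mu(s),\qquad T\in B(L^2(G)), \]
defines a normal complete contraction, which is a $\VN(G)$-bimodule map. As
$\rho_sf\rho_s^*=f(\cdot\,s)$ for $f\in L^\infty(G)$, it restricts to the
convolution operator $(R_\mu f)(t)=\int f(ts)\,d\mu(s)$ on $L^\infty(G)$. The
extended coproduct
\[ \wt\Delta:B(L^2(G))\to B(L^2(G))\wot L^\infty(G) \]
is the normal injective $^*$-homomorphism sending $T$ to the function
$r\mapsto\rho_rT\rho_r^*$. We have
$\wt\Delta\circ\Theta_\mu=(\id\ot R_\mu)\circ\wt\Delta$, which is the relation
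used to define $\Theta_\mu$ in \cite{SaS}.

Write $\TY_\mu$ for $\Fix\Theta_\mu$ with its W*-TRO structure, and fix any
normal complete isometry $\iota$ from $\Fix R_\mu$ onto a W*-TRO
$\TX_\mu\subset B(\Hil;\Kil)$. Left translations commute with $R_\mu$, so they
induce a pointwise weak$^*$-continuous action of $G$ on $\TX_\mu$:
\[ \alpha_g(\iota(f))=\iota\bigl(f(g^{-1}\,\cdot)\bigr),\qquad
g\in G,\ f\in\Fix R_\mu. \]
Each $\alpha_g$ preserves the ternary product, by (B). For $x\in\TX_\mu$ the
operator $\pi(x):L^2(G;\Hil)\to L^2(G;\Kil)$ is determined by the weak$^*$
integrals
\begin{equation}\label{pi}
(\omega_{\eta,\xi}\ot\id)(\pi(x))
=\int_G\overline{\eta(t)}\xi(t)\,\alpha_{t^{-1}}(x)\,dt,\qquad
\xi,\eta\in L^2(G);
\end{equation}
its existence will also be clear from the next proof. The \emph{crossed product}
$G\ltimes_\alpha\TX_\mu$ is the weak$^*$-closed linear span of
$(\VN(G)\ot I)\pi(\TX_\mu)$.

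\begin{lem}\label{easy}
The formula $\gamma=(\id\ot\iota)\circ\wt\Delta$ defines a normal complete
isometry $\gamma:\TY_\mu\to B(L^2(G))\wot\TX_\mu$, whose image contains
$G\ltimes_\alpha\TX_\mu$.
\end{lem}

\begin{proof}
Let $T\in\TY_\mu$ and $\omega\in B(L^2(G))_*$. The slice
$(\omega\ot\id)\wt\Delta(T)$ is the function $r\mapsto\omega(\rho_rT\rho_r^*)$.
It is fixed by $R_\mu$, because
$\int\rho_{rs}T\rho_{rs}^*\,d\mu(s)=\rho_r\Theta_\mu(T)\rho_r^*=\rho_rT\rho_r^*$.
So $\gamma$ is a well-defined normal complete isometry, and
\begin{equation}\label{slice}
(\omega\ot\id)(\gamma(T))=\iota\bigl(r\mapsto\omega(\rho_rT\rho_r^*)\bigr).
\end{equation}
Let $f\in\Fix R_\mu$. Since
$\omega_{\eta,\xi}(\rho_rf\rho_r^*)=\int\overline{\eta(t)}\xi(t)f(tr)\,dt$,
comparing \eqref{slice} with \eqref{pi} shows that $\gamma(f)=\pi(\iota(f))$.
Any $u\in\VN(G)$ commutes with $\rho(G)$, so $uf\in\TY_\mu$ and \eqref{slice}
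gives $\gamma(uf)=(u\ot I)\pi(\iota(f))$. As the image of $\gamma$ is
weak$^*$-closed, it contains the crossed product.
\end{proof}

Let $\TX_c$ be the space of those $x\in\TX_\mu$ for which $t\mapsto\alpha_t(x)$
is norm continuous. For such $x$, formula \eqref{pi} says that
\begin{equation}\label{pointwise}
(\pi(x)\zeta)(t)=\alpha_{t^{-1}}(x)\zeta(t),\qquad\zeta\in L^2(G;\Hil).
\end{equation}
Put
\[ \TW=\Lin\{(\lambda_g\ot I)\pi(x):g\in G,\ x\in\TX_c\}
\subset G\ltimes_\alpha\TX_\mu. \]

\begin{lem}\label{ternary}
We have $\TW\TW^*\TW\subset\TW$.
\end{lem}

\begin{proof}
The space $\TX_c$ is $\alpha$-invariant and closed under the ternary product.
Write $\wt\lambda_g=\lambda_g\ot I$. By \eqref{pointwise}, on $\TX_c$ the map
$\pi$ preserves the ternary product and satisfies
$\wt\lambda_g\pi(x)\wt\lambda_g^*=\pi(\alpha_g(x))$. Hence, for
$x,y,z\in\TX_c$, $g_1,g_2,g_3\in G$ and $m=g_3^{-1}g_2$,
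\[ \wt\lambda_{g_1}\pi(x)\,\bigl(\wt\lambda_{g_2}\pi(y)\bigr)^*\,
\wt\lambda_{g_3}\pi(z)
=\wt\lambda_{g_1m^{-1}}\,\pi\bigl(\alpha_m(x)\alpha_m(y)^*z\bigr)\in\TW.
\qedhere \]
\end{proof}

The next proposition is the Fourier expansion described in the introduction.

\begin{propn}\label{fourier}
Let $T\in\TY_\mu$, $S=\gamma(T)$ and $\varphi\in C_c(G)$. There is a family
$(w_g)_{g\in G}$ in $\TW$ such that
\begin{equation}\label{expansion}
\la\eta,S_\varphi\zeta\ra=\int_G\la\eta,w_g\zeta\ra\,dg
\end{equation}
for all $\zeta\in L^2(G;\Hil)$ and $\eta\in L^2(G;\Kil)$ such that either
$\zeta\in C_c(G)\odot\Hil$ or $\eta\in C_c(G)\odot\Kil$.
\end{propn}

\begin{proof}
By \eqref{slice} and \eqref{translate}, the kernel of Lemma \ref{kernel} is
\[ k(s,t)=\iota\bigl(r\mapsto\delta(r)\la\varphi_{sr},T\varphi_{tr}\ra\bigr)
\in\TX_\mu. \]
Put $x_g=k(g,e)$, where $e$ is the identity of $G$. Then
\[ \alpha_{t^{-1}}(x_g)
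=\iota\bigl(r\mapsto\delta(tr)\la\varphi_{gtr},T\varphi_{tr}\ra\bigr)
=\delta(t)k(gt,t). \]
As $k$ is norm continuous, $x_g\in\TX_c$, and so
$w_g=(\lambda_g\ot I)\pi(x_g)\in\TW$. In the absolutely convergent integral of
Lemma \ref{kernel}, substitute $s=gt$, $ds=\delta(t)\,dg$, and change the order
of integration. Using \eqref{pointwise} we obtain
\[ \la\eta,S_\varphi\zeta\ra
=\int_G\Bigl(\int_G\la\eta(gt),\alpha_{t^{-1}}(x_g)\zeta(t)\ra\,dt\Bigr)dg
=\int_G\la(\lambda_g^*\ot I)\eta,\pi(x_g)\zeta\ra\,dg, \]
which is \eqref{expansion}.
\end{proof}

\begin{theorem}[Salmi--Skalski]\label{main}
Let $G$ be a locally compact group and let $\mu\in M(G)$ satisfy $\|\mu\|\le1$.
Then $\gamma$ is an isomorphism of W*-TROs
\[ \TY_\mu\cong G\ltimes_\alpha\TX_\mu, \]
that is, a completely isometric weak$^*$ homeomorphism preserving the ternary
product.
\end{theorem}

\begin{proof}
Take $S$, $\varphi$ and $(w_g)_{g\in G}$ as in Proposition \ref{fourier}. Let
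$a\in B(L^2(G;\Kil))$ and $b\in B(L^2(G;\Hil))$ satisfy $aw=wb$ for all
$w\in\TW$. For $\zeta\in C_c(G)\odot\Hil$ and $\eta\in C_c(G)\odot\Kil$, formula
\eqref{expansion} applies both to the pair $(a^*\eta,\zeta)$ and to the pair
$(\eta,b\zeta)$. Therefore
\[ \la a^*\eta,S_\varphi\zeta\ra=\int_G\la\eta,aw_g\zeta\ra\,dg
=\int_G\la\eta,w_gb\zeta\ra\,dg=\la\eta,S_\varphi b\zeta\ra, \]
and $aS_\varphi=S_\varphi b$ by density. By Lemmas \ref{ternary} and
\ref{bicomm}, $S_\varphi$ lies in the weak$^*$ closure $\overline{\TW}$ of
$\TW$.

Now let $\varphi\ge0$ have integral $1$ and support shrinking to $e$. The
contractions $\lambda(\varphi)$ converge strongly to $I$, so $S_\varphi\to S$ in
the weak$^*$ topology and $S\in\overline{\TW}$. Together with Lemma \ref{easy}
this gives
\[ \gamma(\TY_\mu)\subset\overline{\TW}\subset G\ltimes_\alpha\TX_\mu
\subset\gamma(\TY_\mu). \]
The three spaces thus coincide. They form a W*-TRO, by Lemma \ref{ternary} and
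separate weak$^*$ continuity of the product. So $\gamma$ is a normal complete
isometry of $\TY_\mu$ onto the W*-TRO $G\ltimes_\alpha\TX_\mu$. It is therefore
a weak$^*$ homeomorphism, and by (B) it preserves the ternary product.
\end{proof}

\begin{remark}
Applying $\gamma^{-1}$ to $\overline{\TW}$ shows that $\Fix\Theta_\mu$ is the
weak$^*$-closed linear span of the operators $\lambda_gf$ with $g\in G$ and
$f\in\Fix R_\mu$. Descriptions of harmonic operators in this form are studied in
\cite{AKT}.
\end{remark}

\begin{remark}
If $G$ is discrete and $\varphi$ is the indicator function of $\{e\}$, then
$S_\varphi=S$, the harmonic function $\iota^{-1}(x_g)$ is the $g$-th diagonal of
the matrix of $T$, and \eqref{expansion} is the usual Fourier series. The proof
makes no attempt to sum this expansion in the weak$^*$ topology. A Fej\'er
theorem valid for all actions of $G$ is in fact equivalent to the approximation
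property \cite{CN}. It is the ternary structure, through Lemma \ref{bicomm},
that allows the weaker formula \eqref{expansion} to suffice for every group.
\end{remark}

\begin{thebibliography}{KNR}

\bibitem[And]{And} D. Andreou, Crossed products of dual operator spaces and a
characterization of groups with the approximation property, arXiv:2004.07169.

\bibitem[AKT]{AKT} M. Anoussis, A. Katavolos and I.\,G. Todorov, Bimodules over
$\mathrm{VN}(G)$, harmonic operators and the non-commutative Poisson boundary,
arXiv:1803.04745.

\bibitem[BLM]{BLM} D.\,P. Blecher and C. Le Merdy, \emph{Operator algebras and
their modules: an operator space approach}, Oxford University Press, Oxford,
2004.

\bibitem[CDK]{CDK} J. Crann, J. De Ro and J. Krajczok, Actions of quantum groups
on dual operator spaces and their crossed products, arXiv:2609.02822.

\bibitem[CrN]{CN} J. Crann and M. Neufang, A non-commutative Fej\'er theorem for
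crossed products, the approximation property, and applications,
arXiv:1901.08700.

\bibitem[EOR]{EOR} E.\,G. Effros, N. Ozawa and Z.-J. Ruan, On injectivity and
nuclearity for operator spaces, \emph{Duke Math. J.} \textbf{110} (2001),
489--521.

\bibitem[Ham]{Ham} M. Hamana, Triple envelopes and \v{S}ilov boundaries of
operator spaces, \emph{Math. J. Toyama Univ.} \textbf{22} (1999), 77--93.

\bibitem[Izu]{Izumi} M. Izumi, Non-commutative Poisson boundaries, in
\emph{Discrete geometric analysis}, Contemp. Math. \textbf{347}, Amer. Math.
Soc., Providence, RI, 2004, 69--81.

\bibitem[JaN]{JN} W. Jaworski and M. Neufang, The Choquet--Deny equation in a
Banach space, \emph{Canad. J. Math.} \textbf{59} (2007), 795--827.

\bibitem[KNR]{KNR} M. Kalantar, M. Neufang and Z.-J. Ruan, Realization of
quantum group Poisson boundaries as crossed products, \emph{Bull. Lond. Math.
Soc.} \textbf{46} (2014), 1267--1275.

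\bibitem[KaT]{KT} A. Katavolos and I.\,G. Todorov, Normalizers of operator
algebras and reflexivity, \emph{Proc. London Math. Soc. (3)} \textbf{86} (2003),
463--484.

\bibitem[Lan]{Lan} M.\,B. Landstad, Duality theory for covariant systems,
\emph{Trans. Amer. Math. Soc.} \textbf{248} (1979), 223--267.

\bibitem[SaS]{SaS} P. Salmi and A. Skalski, Actions of locally compact (quantum)
groups on ternary rings of operators, their crossed products and generalized
Poisson boundaries, arXiv:1512.05654.

\bibitem[Str]{Str} \c{S}. Str\u{a}til\u{a}, \emph{Modular theory in operator
algebras}, Abacus Press, Tunbridge Wells, 1981.

\bibitem[VDa]{VD} A. Van Daele, \emph{Continuous crossed products and type III
von Neumann algebras}, London Math. Soc. Lecture Note Series \textbf{31},
Cambridge University Press, Cambridge, 1978.

\bibitem[You]{You} M.\,A. Youngson, Completely contractive projections on
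C*-algebras, \emph{Quart. J. Math. Oxford Ser. (2)} \textbf{34} (1983),
507--511.

\bibitem[Zet]{Zet} H. Zettl, A characterization of ternary rings of operators,
\emph{Adv. Math.} \textbf{48} (1983), 117--143.

\end{thebibliography}

\end{document}
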